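\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\cinf}{C^\infty}
\newcommand{\tp}{\tilde p}
\title{The transversal wave group in Riemannian foliations:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

We work on a compact manifold $M$ with a Riemannian foliation $\F$ of
positive codimension and a bundle-like metric. Put $H=T\F^\perp$, and let
$N=N^*\F\setminus0$ be the conormal bundle without its zero section. This
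section treats the transverse signature operator $D_H=d_H+d_H^*$ on
$E=\Lambda^*H^*$. General transversally elliptic operators are treated in
Section~\ref{wave}.

Choose a smooth function $\tp>0$ on $T^*M\setminus0$, homogeneous of degree
one, which near $N$ equals the length $|\zeta_H|$ of the horizontal part of
the covector. Let $\Lambda(t)$ be the graph of its Hamiltonian flow at time
$t$. On $N$ this flow is the geodesic flow. We write $H^{s,k}$ for the
Sobolev space with $s$ derivatives in all directions and $k$ more along the
leaves. The class $\OP^{l,-\infty}=\OP^{l,-\infty}(M,N^*\F,E)$ consists of
the operators that map $H^{s,k}$ to $H^{s',k'}$ whenever $s'+k'=s+k-l$.

The main theorem of Kordyukov's paper \cite[Theorems 1.1 and 2.8]{geo}
asserts that the wave group is a Fourier integral operator of order zero
plus a remainder in $\OP^{2,-\infty}$. \emph{As printed, this is false.} Any
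such decomposition forces the wave group to map $H^s$ to $H^{s-2}$ for all
$s$. But on a certain torus bundle over the circle, $e^{it|D_H|}$ does not
even preserve smoothness (Example~\ref{sol}). We give a short proof that this
is the only obstruction, and we show what holds when it is present.

\begin{thm}\label{intro}
There is a group of Fourier integral operators
$W(t)\in I^0(M\times M,\Lambda'(t))$ such that $R(t)=e^{it|D_H|}-W(t)$ has
the following properties.
\begin{enumerate}
\item[(1)] $R(t)$ maps $H^{s,k}$ to $H^{s',k'}$ whenever $s+k>0>s'+k'$.
\item[(2)] $R(t)\in\OP^{2,-\infty}$ if and only if $e^{it|D_H|}$ maps $H^s$
to $H^{s-2}$ for all $s$.
\item[(3)] There is a bounded, rapidly decreasing function $\omega$ on $\R$,
the same for all foliations, such that
$$
e^{it|D_H|}=W(t)+R_0(t)+i\,\omega(D_H)\sin tD_H,
$$
where $R_0(t)$ is a smooth family in
$\OP^{1,-\infty}\subset\OP^{2,-\infty}$.
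\end{enumerate}
\end{thm}

Part (2) gives the decomposition of \cite{geo} in every case where one can
exist. Part (3) gives it for every Riemannian foliation, with a better order,
up to an explicit low energy term which cannot be omitted in general. Our
$\Lambda(t)$ is the relation used in \cite[Theorem 2.8]{geo}. The statement
in \cite[Theorem 1.1]{geo} uses the geodesic flow on all of $T^*M\setminus0$
instead, and that version already fails on a flat torus
(Example~\ref{flat}).

The idea of comparing the operator with an elliptic one through Duhamel's
formula comes from \cite{geo}. The argument there rests on two constructions
from \cite{noncom}: a two-parameter calculus $\Psi^{m,\mu}(M,\F,E)$ attached
to a pair of intersecting Lagrangians, and the complex powers of
transversally elliptic operators. Kordyukov's later papers
\cite{trace,mpag} work with weaker descriptions of the remainder, in which it
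is multiplied by a leafwise smoothing operator. The closest to ours is
\cite[Section 3]{trace}. It also uses the complex powers, together with the
composition theorem for an immersed canonical relation.

None of these tools is needed below. The two-parameter calculus is replaced
by one commutator with leafwise vector fields. The complex powers are
replaced by the one-line identity \eqref{sylv}. We then need only one
estimate, with values in $L^2$, and all the others follow from it by duality
and interpolation. The individual devices are known. The commutator argument
is a simple case of the propagation of iterated regularity, as in
\cite[Appendix]{MVW}. Formula \eqref{sylv} is Heinz's solution of Sylvester's
equation (see \cite{BR}), applied to an algebraic identity that also occurs
in \cite{trace}. The cutoff on the Fourier side in part (3) is in the manner
of \cite{CGT}.

Section~\ref{wave} contains the whole proof (Theorems~\ref{main}
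and~\ref{dirac}). Section~\ref{appl} shows that the same estimate reduces the
wave trace and Egorov's theorem to the elliptic case. Section~\ref{geom}
specializes to $D_H$ and gives the counterexamples.

\section{Wave group}\label{wave}

Now let $(M,\F)$ be any compact foliated manifold of positive codimension,
with a smooth positive density, and let $E$ be a Hermitian vector bundle. All
function spaces consist of sections of $E$, and $\Psi^m$ denotes classical
pseudodifferential operators. Foliated coordinates are $(x,y)$, with plaques
$y=\mathrm{const}$. The dual coordinates are $\zeta=(\xi,\eta)$, so that
$N=\{\xi=0\}$.

As in \cite{noncom}, the space $H^{s,k}$ is defined in foliated charts by
the norm
$$
\|u\|_{s,k}=\|\langle\zeta\rangle^s\langle\xi\rangle^k\hat u\|_{L^2},
\qquad\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}.
$$
Thus $H^{s,0}=H^s$. We call $s+k$ the \emph{degree} of $H^{s,k}$. Fix
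finitely many vector fields that span $T\F$ at every point, and let $X_i$ be
the covariant derivatives along them for some connection on $E$. We use three
elementary properties of these weighted $L^2$ spaces.
\begin{enumerate}
\item[(S1)] $H^{s,k}\subset H^{s',k'}$ if $s\ge s'$ and $s+k\ge s'+k'$. The
dual of $H^{s,k}$ is $H^{-s,-k}$.
\item[(S2)] $\|u\|_{s,k+1}$ is equivalent to
$\|u\|_{s,k}+\sum_i\|X_iu\|_{s,k}$.
\item[(S3)] The set of $(s,k,s',k')$ for which a given operator is bounded
from $H^{s,k}$ to $H^{s',k'}$ is convex, with the usual bound for the norms.
\end{enumerate}
The first two are read off from the weights. The third is the three lines
theorem, applied after a partition of unity.

\begin{defn}
An operator has \emph{type} $(d,d')$ if it is bounded from every space
$H^{s,k}$ of degree $d$ to every space $H^{s',k'}$ of degree $d'$.
\end{defn}

So $\OP^{l,-\infty}$ consists of the operators that have type $(d,d-l)$ for
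all $d$. This is Definition 2.1 of \cite{geo}. By (S1), the class is closed
under adjoints, and an operator keeps its type when $d$ is increased or $d'$
is decreased.

Let $P$ be a self-adjoint operator in $L^2$ which satisfies one of the
following conditions.
\begin{enumerate}
\item[(A)] $\cinf\subset\operatorname{Dom}P$, and $P=P_1+R_1$ on $\cinf$.
Here $P_1\in\Psi^1$ has a scalar principal symbol $p$, and
$R_1\in\OP^{1,-\infty}$.
\item[(B)] $P\ge0$, $\cinf\subset\operatorname{Dom}P^2$, and $P^2=A$ on
$\cinf$. Here $A\in\Psi^2$ has a scalar principal symbol $p^2$.
\end{enumerate}
In both cases we assume that $p|_N$ is positive and holonomy invariant. In
foliated charts, invariance means that
\begin{equation}\label{hol}
\partial_xp(x,y,0,\eta)=0.
\end{equation}
Condition (A) covers the hypotheses (H1), (H2) of \cite{geo}, and (B) covers
$|D_H|$. Let $\tp>0$ be any smooth function on $T^*M\setminus0$, homogeneous
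of degree one, that equals $p$ in a conic neighborhood of $N$. Let
$\Lambda(t)$ be the graph of $\exp(-tH_{\tp})$, where $H_{\tp}$ is the
Hamiltonian vector field. (The sign only fixes the direction of time.)

Besides the ordinary symbol calculus, we use three classical facts. None of
them involves a foliation.
\begin{enumerate}
\item[(E1)] If $B\in\Psi^m$, $m>0$, is self-adjoint with a positive scalar
principal symbol $b$, and $B\ge1$, then $B^s\in\Psi^{ms}$ has principal
symbol $b^s$ for all real $s$ \cite{Seeley}.
\item[(E2)] If $Q\in\Psi^1$ is self-adjoint with the positive scalar
principal symbol $\tp$, then $e^{itQ}\in I^0(M\times M,\Lambda'(t))$. See
\cite[Section 1]{DG} or \cite[Section 29.1]{H4}. For a vector bundle, the
transport equations become linear systems; see \cite[Chapter VIII]{Taylor}.
\item[(E3)] A symmetric $D\in\Psi^1$ is essentially self-adjoint, and
$e^{itD}$ is bounded on each $H^s$, locally uniformly in $t$. This is the
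energy estimate for symmetric hyperbolic systems \cite[Chapter IV]{Taylor}.
\end{enumerate}
Fact (E2) is also the input in \cite{geo}, and (E3) enters the proofs only in
Theorem~\ref{dirac}. We call a pseudodifferential operator \emph{negligible}
if it has order $-\infty$ in a conic neighborhood of $N$.

\begin{lem}\label{Q}
There is a self-adjoint $Q\in\Psi^1$ with principal symbol $\tp$ and $Q\ge1$
such that:
in case (A), $P-Q$ is the sum of an element of $\OP^{1,-\infty}$ and a
negligible $S\in\Psi^1$;
in case (B), $S=A-Q^2\in\Psi^2$ is negligible.
\end{lem}

\begin{proof}
In case (A), replace $P_1$ and $R_1$ by their symmetric parts. This changes
neither $P$ nor the principal symbol near $N$. Put $(B,m)=(P_1,1)$ in case
(A), and $(B,m)=(A,2)$ in case (B). Take $B_0\in\Psi^m$ with principal symbol
$\tp^m$. Take $\Theta\in\Psi^0$ with $\Theta-1$ negligible and with principal
symbol supported where $p=\tp$.

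The symmetric part $\tilde B$ of $B_0+\Theta(B-B_0)$ has principal symbol
$\tp^m$, and $B-\tilde B$ is negligible. Since $\tilde B$ is elliptic and
bounded below, we can arrange $\tilde B\ge1$ by changing finitely many
eigenvalues, which is a smoothing perturbation. Put $Q=\tilde B^{1/m}$.
\end{proof}

We fix this $Q$ and set
$$
W(t)=e^{itQ},\qquad R(t)=e^{itP}-W(t).
$$
By (E1), $\|u\|_s$ is equivalent to $\|Q^su\|$. In the estimates below, $u$
is smooth and $a,j,n$ are nonnegative integers.

\begin{lem}\label{leaf}
Let $s\in\R$, and let $k\ge0$ be an integer.
\begin{enumerate}
\item[(1)] Every $B\in\Psi^m$ maps $H^{s,k}$ to $H^{s-m,k}$.
\item[(2)] Every negligible $S\in\Psi^m$ maps $H^{s,k}$ to $H^{s+k-m}$.
\item[(3)] $e^{izQ}$ is bounded on $H^{s,k}$, uniformly for $z$ in bounded
subsets of $\{\operatorname{Im}z\ge0\}$. Moreover,
$\|e^{-\tau Q}u\|_{s,k}\le Ce^{-\tau/2}\|u\|_{s,k}$ for $\tau\ge0$.
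\end{enumerate}
\end{lem}

\begin{proof}
Each statement is clear for $k=0$. We pass from $k$ to $k+1$ using (S2).

(1) Write $X_iB=BX_i+[X_i,B]$. The commutator lies in $\Psi^m$, because $X_i$
has a scalar principal symbol.

(2) The operator $\sum X_i^*X_i$ is elliptic outside $N$. A microlocal
parametrix therefore gives $S=\sum S_iX_i+S_0$, with $S_i\in\Psi^{m-1}$
negligible and $S_0$ smoothing. Apply the inductive hypothesis to the $S_i$.

(3) In a foliated chart, the principal symbol of $X_i$ is a scalar linear
form in $\xi$. By \eqref{hol}, its Poisson bracket with $\tp$ vanishes on
$N$. The symbols of the $X_i$ generate the ideal of functions vanishing on
$N$, by Taylor's formula and a partition of unity. Hence
$$
[X_i,Q]=\sum_rC_{ir}X_r+C_{i0},\qquad C_{ir},C_{i0}\in\Psi^0 .
$$
By (1), this commutator maps $H^{s,k+1}$ to $H^{s,k}$. For
$u_\tau=e^{i\tau zQ}u$ and $0\le\tau\le1$, we have
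$$
X_iu_\tau=e^{i\tau zQ}X_iu
+iz\int_0^\tau e^{i(\tau-\sigma)zQ}[X_i,Q]u_\sigma\,d\sigma .
$$
The inductive hypothesis now gives
$$
\|u_\tau\|_{s,k+1}\le C\|u\|_{s,k+1}
+C\int_0^\tau\|u_\sigma\|_{s,k+1}\,d\sigma,
$$
and Gronwall's inequality proves the first claim. This includes the second
claim for $\tau\le1$. For $\tau\ge1$, the spectral theorem and $Q\ge1$ give
$\|e^{-\tau Q}u\|_{s+k}\le Ce^{-\tau/2}\|u\|_s$, which suffices by (S1).
\end{proof}

\begin{lem}\label{diff}
We have $\|P^au\|\le C\|u\|_a$ and $\|P^a(P-Q)u\|\le C\|u\|_{-n,n+a+2}$.
\end{lem}

\begin{proof}
In case (A), $P$ maps $H^s$ to $H^{s-1}$ for all $s$. Also, $P-Q$ maps
$H^{-n,n+a+1}$ to $H^a$, by Lemmas~\ref{Q} and~\ref{leaf}(2). Both bounds
follow.

In case (B), the first bound follows from $\|P^au\|^2=(A^au,u)$. For the
second, note that $P(P-Q)+(P-Q)Q=S$ on $\cinf$. So the function
$e^{-\tau P}(P-Q)e^{-\tau Q}u$ has derivative $-e^{-\tau P}Se^{-\tau Q}u$.
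This function tends to zero as $\tau\to\infty$, whence
\begin{equation}\label{sylv}
(P-Q)u=\int_0^\infty e^{-\tau P}Se^{-\tau Q}u\,d\tau .
\end{equation}
The contraction $e^{-\tau P}$ commutes with $P^a$. By the first bound and
Lemma~\ref{leaf}(2),(3),
$$
\|P^aSe^{-\tau Q}u\|\le C\|e^{-\tau Q}u\|_{-n,n+a+2}
\le Ce^{-\tau/2}\|u\|_{-n,n+a+2}.
$$
Integrating in $\tau$ finishes the proof.
\end{proof}

In particular, $t\mapsto R(t)u$ is a smooth function with values in $L^2$.
Its derivatives are $R^{(j)}(t)u=i^j(P^je^{itP}-Q^jW(t))u$.

\begin{prop}\label{key}
Locally uniformly in $t$,
$$
\|P^aR^{(j)}(t)u\|\le C\|u\|_{-n,\,n+a+j+2}.
$$
\end{prop}

\begin{proof}
For $j=0$, apply Lemmas~\ref{diff} and~\ref{leaf}(3) to Duhamel's formula
$$
R(t)u=i\int_0^te^{i(t-\tau)P}(P-Q)W(\tau)u\,d\tau .
$$
For the inductive step, use
$R^{(j+1)}=iPR^{(j)}+i^{j+1}(P-Q)Q^jW$. The first term is covered by the
inductive hypothesis with $a+1$ in place of $a$. The second is covered by
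Lemma~\ref{diff} with $n+j$ in place of $n$, and by Lemma~\ref{leaf}(1),(3).
\end{proof}

What remains is a property of the scale $H^{s,k}$ alone.

\begin{lem}\label{interp}
Fix $b$ and $j$. Suppose that $T$ and its formal adjoint are both bounded
from $H^j$ to $L^2$, and from $H^{-n,n+b}$ to $L^2$ for every $n$. Then:
\begin{enumerate}
\item[(1)] $T$ has type $(d,-d)$ for every $d>j/2$;
\item[(2)] for $l>j$, $T\in\OP^{l,-\infty}$ if and only if $T$ maps $H^s$ to
$H^{s-l}$ for all $s$.
\end{enumerate}
Each resulting norm is controlled by finitely many of the assumed ones.
\end{lem}

\begin{proof}
By duality, $T$ maps $L^2$ to $H^{-j}$ and to $H^{n,-n-b}$. Taking midpoints
in (S3), we obtain
$$
T:H^{j/2}\to H^{-j/2},\qquad T:H^{-n/2,(n+b)/2}\to H^{n/2,-(n+b)/2}.
$$
As $n$ is arbitrarily large, (S1) shows that $T$ has type $(b/2,-b/2)$.

Next, suppose that an operator has type $(d,d')$ and maps $H^\sigma$ to
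$H^{\sigma'}$. Then it has type
\begin{equation}\label{mix}
\theta(d,d')+(1-\theta)(\sigma,\sigma')\qquad\text{for }0<\theta\le1 .
\end{equation}
Indeed, apply (S3) to this bound and to the bound
$H^{d-k,k}\to H^{d'-k',k'}$. The intermediate spaces have the stated degrees,
and their second indices $\theta k$ and $\theta k'$ are arbitrary.

For (1), use \eqref{mix} with type $(b/2,-b/2)$, with $\sigma=-\sigma'=j/2$,
and with $\theta$ small. For the ``if'' part of (2), use it with type
$(l/2,-l/2)$, which we have by (1), with $\sigma'=\sigma-l$, and with
$\theta=1/2$. This gives type $(d,d-l)$ for $d=l/4+\sigma/2$, and $\sigma$ is
arbitrary. The ``only if'' part holds because $H^s$ has degree $s$.
\end{proof}

\begin{thm}\label{main}
Let $P$ satisfy (A) or (B). Then $e^{itP}=W(t)+R(t)$ with
$W(t)\in I^0(M\times M,\Lambda'(t))$, and for every $j\ge0$:
\begin{enumerate}
\item[(1)] $R^{(j)}(t)$ has type $(d,-d)$ for all $d>j/2$;
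\item[(2)] for $l>j$, $R^{(j)}(t)\in\OP^{l,-\infty}$ if and only if
$P^je^{itP}$ maps $H^s$ to $H^{s-l}$ for all $s$.
\end{enumerate}
The bounds in (1) are locally uniform in $t$. So are those in (2), whenever
the bounds for $P^je^{itP}$ are.
\end{thm}

\begin{proof}
The claim about $W(t)$ is (E2). The formal adjoint of $R^{(j)}(t)$ is
$(-1)^jR^{(j)}(-t)$. By Lemma~\ref{diff} and Proposition~\ref{key}, we may
apply Lemma~\ref{interp} to $T=R^{(j)}(t)$ with $b=j+2$. For (2), note also
that $Q^jW(t)$ maps $H^s$ to $H^{s-j}\subset H^{s-l}$.
\end{proof}

\begin{rem}
Each derivative in $t$ costs one order, as it already does for $W(t)$. We
therefore call a family \emph{smooth} in $\OP^{l,-\infty}$ if its $j$-th
derivative is locally bounded in $\OP^{l+j,-\infty}$ for every $j$.

In case (A), $P^j$ maps $H^s$ to $H^{s-j}$. So $R(t)$ is a smooth family in
$\OP^{2,-\infty}$ exactly when $e^{itP}:H^s\to H^{s-2}$ is locally bounded in
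$t$ for all $s$. This is \cite[Theorem 2.8]{geo} with its missing hypothesis
supplied. The hypothesis is necessary for any choice of $W(t)$, since a
Fourier integral operator of order zero associated with a canonical graph
preserves $H^s$. It is not automatic (Example~\ref{jac}). It does hold for
$P\in\Psi^1$, by (E3), and then the order $2$ can be replaced by any $l>0$.
\end{rem}

For the absolute value of a first order operator, the obstruction can be
isolated. Fix an even $\chi\in\cinf_c(\R)$ with $\chi(0)=1$, and put
$$
\beta(\lambda)=\frac1\pi\int\chi(\tau)\frac{\sin\tau\lambda}{\tau}\,d\tau,
\qquad\omega(\lambda)=\operatorname{sgn}\lambda-\beta(\lambda).
$$
The function $\beta$ is odd, and $\beta'$ is a Schwartz function with
integral $2$. Hence $\omega$ is bounded and rapidly decreasing.

\begin{thm}\label{dirac}
Let $D\in\Psi^1$ be symmetric, and suppose that $P=|D|$ satisfies (B). Then
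$$
R_0(t)=e^{it|D|}-W(t)-i\,\omega(D)\sin tD
$$
is a smooth family in $\OP^{1,-\infty}$.
\end{thm}

\begin{proof}
The operator $S_n=1-D^{2n}Q^{-2n}\in\Psi^0$ is negligible. For a bounded,
rapidly decreasing Borel function $g$, Lemma~\ref{leaf}(2) therefore gives
$$
\|g(D)u\|\le\sup|\lambda^{2n}g|\,\|Q^{-2n}u\|+\sup|g|\,\|S_nu\|
\le C\|u\|_{-n,n}.
$$
Apply this to $g=\partial_t^j(\omega(\lambda)\sin t\lambda)$. It follows that
$R_0^{(j)}(t)$, like $R^{(j)}(t)$, satisfies the hypotheses of
Lemma~\ref{interp} with $b=j+2$.

On the other hand,
$$
R_0(t)=\cos tD+i\beta(D)\sin tD-W(t).
$$
By (E3), $\tau^{-1}\sin\tau D=\int_0^1D\cos(\sigma\tau D)\,d\sigma$ maps
$H^s$ to $H^{s-1}$, uniformly for $\tau\in\operatorname{supp}\chi$. So
$\beta(D)$ maps $H^s$ to $H^{s-1}$, and $R_0^{(j)}(t)$ maps $H^s$ to
$H^{s-j-1}$, locally uniformly in $t$. Now use Lemma~\ref{interp}(2) with
$l=j+1$.
\end{proof}

\section{Traces and conjugation by the wave group}\label{appl}

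In \cite{geo}, the decomposition is used to replace $P$ by an elliptic
operator in the wave trace and in Egorov's theorem. Proposition~\ref{key}
does this without any additional hypothesis.

Let $K$ be an operator such that, for some $m$, both $K$ and $K^*$ map $H^s$
to $H^{s-m,k}$ for all $s$ and $k$. The class $\Psi^{m,-\infty}(M,\F,E)$ of
\cite{noncom} has this property. Indeed, up to smoothing operators, its
elements are locally integral operators in $x$ whose kernels are smooth
families of operators of order $m$ in $y$. The class with $m=0$ contains the
convolution operators of the holonomy groupoid.

\begin{cor}\label{red}
Let $P$ satisfy (A) or (B). Then $\operatorname{tr}KR(t)$ is a smooth
function of $t$. For all integers $a,b\ge0$, the operator
$$
P^a\bigl(e^{itP}Ke^{-itP}-W(t)KW(-t)\bigr)P^b
$$
extends to an operator of trace class.
\end{cor}

\begin{proof}
By Proposition~\ref{key}, $P^aR^{(j)}(t)K$ maps $H^{-n}$ to $L^2$ for all
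$a,j,n$, locally uniformly in $t$. The same holds for $K^*$, so by duality
$KR^{(j)}(t)P^b$ maps $L^2$ to $H^n$. The embeddings between Sobolev spaces
whose indices differ by more than $\dim M$ are of trace class. This proves
the first claim.

For the second, write the bracket as $R(t)Ke^{-itP}+W(t)KR(-t)$. Then use the
bounds $P^b:L^2\to H^{-b}$ and $P^a:H^a\to L^2$, which follow from
Lemma~\ref{diff} and duality.
\end{proof}

Reductions of this kind are carried out in \cite{trace,mpag}. The rest of the
trace formula and of Egorov's theorem concerns only the elliptic operator
$Q$. For that part we refer to \cite{trace,mpag,dirac}.

\section{Geometric examples}\label{geom}

Let the metric be bundle-like. The operator $D_H$ is symmetric, and $D_H^2$
has the scalar principal symbol $|\zeta_H|^2$. On $N$ this symbol is positive
and holonomy invariant, so $|D_H|$ satisfies (B). Theorem~\ref{intro} is
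therefore a special case of Theorems~\ref{main} and~\ref{dirac}. The
difference $|\zeta|^2-|\zeta_H|^2$ vanishes to second order on $N$, so the
flow of $\tp$ agrees there with the geodesic flow.

The following examples show that each of our changes to the statements of
\cite{geo} is needed.

\begin{ex}[Loss of smoothness for $D_H$]\label{sol}
Let $\gamma=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and
$\T^2=(\R/2\pi\Z)^2$. Let $M$ be the quotient of $\T^2\times\R$ by
$(x,y)\mapsto(\gamma x,y+1)$, foliated by the tori $y=\mathrm{const}$. The
metric $dy^2+|\gamma^{-y}dx|^2$ is bundle-like and has volume form $dx\,dy$.
Thus $D_H^2=-\partial_y^2$.

Put $v=(1,0)$, and consider the transform of Weil--Brezin type
$$
u_\phi(x,y)=\frac1{2\pi}\sum_{r\in\Z}\phi(y+r)\,
e^{i\langle\gamma^rv,x\rangle}.
$$
The frequencies $\gamma^rv$ are distinct, so $\phi\mapsto u_\phi$ is an
isometry of $L^2(\R)$ into $L^2(M)$. It intertwines the translations in $y$.
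Consequently,
$$
e^{it|D_H|}u_\phi=u_\psi,\qquad\hat\psi(\eta)=e^{it|\eta|}\hat\phi(\eta).
$$
Take $t\ne0$ and $\phi\in\cinf_c(\R)$ with $\hat\phi(0)\ne0$. Then $u_\phi$
is smooth. If $u_\psi\in H^\varepsilon$ for some $\varepsilon>0$, then
$$
\sum_r|\gamma^rv|^{2\varepsilon}\int_r^{r+1}|\psi|^2\,dy<\infty .
$$
The numbers $|\gamma^rv|$ grow exponentially in $|r|$, so $\hat\psi$ would be
real analytic. But $\hat\psi$ is not differentiable at $0$.

Hence $e^{it|D_H|}$ takes a smooth function to one that lies in no
$H^\varepsilon$ with $\varepsilon>0$. No decomposition with a remainder in
any $\OP^{l,-\infty}$ exists, and a positive target degree is impossible in
Theorem~\ref{intro}(1). The same argument with $|\eta|\hat\phi$ shows that
$|D_H|$ does not preserve $\cinf$. So it does not satisfy (A), contrary to
\cite[Remark 2.4]{geo}. This is why we treat case (B) separately.
\end{ex}

\begin{ex}[Loss of smoothness under (A)]\label{jac}
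Foliate the flat torus $\T^2$ by the circles $y=\mathrm{const}$. For
$0\le r\le n$, put $e_{n,r}=\exp(i(2n+1)2^rx)$; these frequencies are
distinct. Define
$$
Je_{n,r}=\sqrt{(r+1)(n-r)}\,e_{n,r+1}+\sqrt{r(n-r+1)}\,e_{n,r-1},
$$
and let $J$ vanish on all other exponentials. This is the matrix used for
perfect state transfer in \cite{CDEL}. Its entries are bounded by the
frequencies, and it changes a frequency only by a factor of two. On functions
of $x$ alone, $\|\cdot\|_{s,k}$ is equivalent to $\|\cdot\|_{s+k}$. Hence
$J\in\OP^{1,-\infty}$.

Let $P=-\partial_y^2(1+\Delta)^{-1/2}+J$, where
$\Delta=-\partial_x^2-\partial_y^2$. This operator is a direct sum of finite
Hermitian blocks, so it is essentially self-adjoint and satisfies (A). On the
span of $e_{n,0},\dots,e_{n,n}$, it is the action of the Lie algebra element
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ on the $n$-th
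symmetric power of $\mathbb C^2$. Therefore
$e^{i\pi P/2}e_{n,0}=i^ne_{n,n}$. The frequency $2n+1$ is sent to
$(2n+1)2^n$, so $e^{i\pi P/2}$ is unbounded from every $H^s$ to every
$H^\varepsilon$ with $\varepsilon>0$.
\end{ex}

\begin{ex}[The canonical relation]\label{flat}
On the same foliated torus, $D_H^2=-\partial_y^2$. Let $t\ne0$, and let $W$
be a Fourier integral operator of order zero associated with the graph of the
full geodesic flow at time $t$ or $-t$. Then $W=e^{\pm it\sqrt\Delta}B$, with
$B$ pseudodifferential of order zero. Let $c(\zeta)$, $\zeta\in\Z^2$, be the
diagonal entries of $B$ on functions in the Fourier basis. Since
$e^{-ix}Be^{ix}-B$ has order $-1$, we have
$c(\xi,\eta)-c(0,\eta)=O(|\xi|/|\eta|)$.

Suppose that $e^{it|D_H|}-W$ has some type $(d,d')$. Then, for every $n$,
$$
\bigl|e^{it|\eta|}-e^{\pm it|\zeta|}c(\zeta)\bigr|
\le C_n\langle\xi\rangle^{n+d-d'}\langle\zeta\rangle^{-n}.
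$$
Fix an integer $\kappa>|t|$, put $\eta=\kappa\xi^2$, and let $\xi\to\infty$.
Use the last inequality at $(\xi,\eta)$ and at $(0,\eta)$. It shows that
$|c(0,\eta)|\to1$ and $c(\xi,\eta)/c(0,\eta)\to e^{\mp it/(2\kappa)}\ne1$.
This contradicts $c(\xi,\eta)-c(0,\eta)\to0$. So the flow of $\tp$ cannot be
replaced by the geodesic flow away from $N$.
\end{ex}

\end{document}
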